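\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

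\title{\Large\bf Sharp convergence rates in the small mutation limit\\ of cooperative non-local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'eculier and Roux showed that the small mutation limit of two cooperating populations with a one-dimensional trait is governed by a constrained Hamilton-Jacobi equation. We treat any number of populations in any dimension, with time-dependent rates and a nonlinear, trait-dependent competition. We prove that the whole family converges, and we determine the speed. The error on the Hopf-Cole transforms is $O(\e^{2/3})$ for Lipschitz coefficients and $O(\e|\ln\e|)$ for coefficients with bounded second derivatives. Both rates are optimal, already for two populations on a half-line. No concavity is assumed, so the dominant trait and the total mass may jump in the limit. In this generality the rates appear to be new even for a single population.
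\end{abstract}

\noindent{\bf Key-words}: Adaptive evolution, Cooperative system, Constrained Hamilton-Jacobi equation, Rate of convergence.\\
\noindent{\bf AMS Class. No}: 35B25, 35F21, 35K57, 92D15

\section{Introduction}

Selection-mutation equations describe a population through its density on a space of phenotypic traits. For small mutations and long times, the basic model is
\begin{equation}\label{scalar}
\e\partial_t n^\e=\e^2\Delta n^\e+n^\e R(x,N_\e(t)),\qquad N_\e(t)=\int_{\R^k}n^\e(x,t)\,dx .
\end{equation}
It was proved in \cite{PB,BMP}, following \cite{DJMP}, that $\e\ln n^\e$ converges along subsequences to a solution of
\[
\partial_t u=|\nabla u|^2+R(x,N(t)),\qquad \max_x u(x,t)=0 .
\]
Uniqueness for this problem was obtained by Mirrahimi and Roquejoffre \cite{MR} for concave data, and by Calvez and Lam \cite{CL} without concavity, for $N$ of bounded variation. Guinet, Mirrahimi and Roquejoffre \cite{GMR} proved error estimates and a first order expansion when $R$ and the initial phase are smooth and strictly concave in $x$. In that case $u$ is smooth and has a single maximum point. Without concavity, $u$ develops kinks and $N$ may jump, and we know of no convergence rate, even for \eqref{scalar}.

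Less is known when the individuals also carry an internal state. Age structure is studied in \cite{NP}, and spatial structure, under convexity assumptions, in \cite{LLP}. The work closest to ours is that of L\'eculier and Roux \cite{LR}, motivated by the adaptation of cells to DNA damage. They derive the constrained equation for two cooperating populations on a half-line, by compactness and without a rate. They stress that their method needs exactly two equations, and they list higher dimensions and time-varying coefficients as open problems. We remove these three restrictions and obtain optimal rates.

\subsection{A model for $m$ cooperative populations}

Fix $m,k\ge1$ and $T>0$. The densities $\bn^\e=(n^\e_1,\dots,n^\e_m)^T$ solve
\begin{equation}\label{main}
\left\{\begin{aligned}
&\e\partial_t\bn^\e-\e^2\bD\Delta\bn^\e=\big(\bA(x,t)-b(x,N_\e(t))\big)\bn^\e\quad\text{in }\R^k\times(0,T],\\
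&N_\e(t)=\sum_{i=1}^m\int_{\R^k}n_i^\e(x,t)\,dx,\qquad n_i^\e(x,0)=e^{u^\e_{i,0}(x)/\e}.
\end{aligned}\right.
\end{equation}
The matrix $\bA$ contains the growth and conversion rates, and the scalar $b$ is the death rate due to competition. Neumann problems on a half-space or an orthant are included by even reflection (see Section \ref{sec:app}). We make the following assumptions.

\begin{itemize}
\item[(H1)] $\bD=\mathrm{diag}(d_1,\dots,d_m)$ with $d_i\ge0$ and $\bar d:=\max_i d_i>0$.
\item[(H2)] $\bA$ is bounded and Lipschitz on $\R^k\times[0,T]$. There is a strongly connected directed graph on $\{1,\dots,m\}$, with set of edges $\mathcal I$, such that for $i\ne j$ the entry $A_{ij}$ is everywhere positive if $(i,j)\in\mathcal I$, and identically zero otherwise.
\item[(H3)] On $\R^k\times J$, for every bounded interval $J\subset[0,\infty)$, the functions $b$ and $\partial_Nb$ are bounded and Lipschitz, and $\inf\partial_Nb>0$. There are $0<c_N\le C_N$ such that
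\[
b(x,c_N)\le\sum_i A_{ij}(x,t)\le b(x,C_N)\qquad\text{for all }j,x,t .
\]
\item[(H4)] The $u^\e_{i,0}$ are bounded in $W^{1,\infty}_{\rm loc}$ uniformly in $\e$. They satisfy $u^\e_{i,0}\le C_0-a|x|$ for some $a,C_0>0$, and $c_N\le N_\e(0)\le C_N$. Finally, $u_0^\e:=\max_i u^\e_{i,0}$ converges locally uniformly to a function $u_0$.
\end{itemize}
The last condition always holds along a subsequence. The faster rate needs one more assumption:
\begin{itemize}
\item[(H5)] $D^2_x\bA$ and $D^2_xb$ are bounded, locally uniformly in $N$.
\end{itemize}
Under (H1)--(H4), system \eqref{main} has a unique mild solution. It is positive, and
\begin{equation}\label{apriori}
c_N\le N_\e(t)\le C_N,\qquad n_i^\e(x,t)\le e^{(C-a|x|)/\e}.
\end{equation}
These facts are recalled in the Appendix.

\subsection{The main result}

Set $u_i^\e=\e\ln n_i^\e$. Let $\lambda(x,t,p)$ be the principal (Perron) eigenvalue of $|p|^2\bD+\bA(x,t)$. Let $\bpsi(x,t)$ and $\bphi(x,t)$ be the positive right and left principal eigenvectors of $\bA(x,t)$, normalised by $\bone\cdot\bpsi=\bphi\cdot\bpsi=1$. The limit problem is
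\begin{equation}\label{HJ}
\partial_t u=\lambda(x,t,\nabla u)-b(x,N(t)),\qquad \max_x u(x,t)=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
As in \cite{CL}, we use its variational form. Put $L(x,t,w)=\sup_p\,(p\cdot w-\lambda(x,t,p))$ and
\begin{equation}\label{value}
V[g,N](x,t)=\sup_{\gamma(t)=x}\Big\{g(\gamma(0))-\int_0^t\big[L(\gamma(s),s,\dot\gamma(s))+b(\gamma(s),N(s))\big]ds\Big\},
\end{equation}
where $\gamma$ is absolutely continuous. We call the quantity in braces the \emph{payoff} of $\gamma$.

\begin{definition}
A solution of \eqref{HJ} is a pair $(u,N)$ such that $N\in BV(0,T)$ takes values in $[c_N,C_N]$, $u=V[u_0,N]$, and $\max_xu(x,t)=0$ for all $t\in[0,T]$. We always take $N$ left-continuous on $(0,T]$.
\end{definition}

By dynamic programming, $u$ is then a viscosity solution, with $N$ replaced by its semicontinuous envelopes at jump times. Define
\[
\kappa_\e=\e^{2/3}\ \text{ in general},\qquad \kappa_\e=\e|\ln\e|\ \text{ if (H5) holds}.
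\]

\begin{theorem}\label{thm:main}
Assume (H1)--(H4).
\begin{enumerate}
\item Problem \eqref{HJ} has a unique solution $(u,N)$. If $\bA$ does not depend on $t$, then $N$ is non-decreasing.
\item For every $R>0$ there are $C,R'>0$ such that, for all small $\e$,
\begin{multline}\label{rate}
\max_i\sup_{B_R\times[\e,T]}|u_i^\e-u|+\sup_{t\le T}\Big|\int_0^t(N_\e-N)\,ds\Big|+\int_0^T|N_\e-N|^2\,ds\\
\le C\Big(\kappa_\e+\sup_{B_{R'}}|u_0^\e-u_0|\Big).
\end{multline}
\item Let $t\in(0,T)$ be a continuity point of $N$. Then $N_\e(t)\to N(t)$ and the family $\bn^\e(\cdot,t)$ is tight. Each of its limit points has the form $\bpsi(\cdot,t)\,\nu$, where $\nu$ is a non-negative measure of mass $N(t)$ and
\[
\mathrm{supp}\,\nu\subset\{u(\cdot,t)=0\}\subset\{\lambda(\cdot,t,0)=b(\cdot,N(t))\}.
\]
\end{enumerate}
\end{theorem}

Proposition \ref{prop:sharp} shows that neither value of $\kappa_\e$ can be improved. The restriction $t\ge\e$ accounts for an initial layer, since the $u^\e_{i,0}$ may have different limits. In the smooth concave scalar setting, the expansion of \cite{GMR} is more precise than \eqref{rate}.

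\subsection{Outline of the paper}

Section \ref{sec:approach} explains the method and states four technical estimates, which are proved in Section \ref{sec:tech}. Theorem \ref{thm:main} is deduced in Section \ref{sec:conv}. Section \ref{sec:app} returns to the model of \cite{LR} and proves optimality.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item Bold letters denote vectors of $\R^m$ and $m\times m$ matrices, and $\bone=(1,\dots,1)^T$. Inequalities between them are understood entry by entry.
\item The positive constants $c,C$ may change from line to line. They depend on $T$ and on the data, but not on $\e\le\min(1/2,T)$.
\item The \emph{mollification at scale $\ell$} of $f$ is $x\mapsto\E f(x+\ell X)$, where $X$ is a standard Gaussian vector of $\R^k$. It acts only on the variable $x$.
\end{itemize}

\section{The Hamilton-Jacobi approach}\label{sec:approach}

\subsection{The approach}

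The proof in \cite{LR} rests on a pointwise estimate of $n_1^\e/n_2^\e$, obtained from the sign of a quadratic polynomial, and on gradient bounds for $u_i^\e$. We use neither. We first regard $N_\e$ as given, so that $\bn^\e$ solves the linear system
\[
\cL\bn^\e=0,\qquad \cL:=\e\partial_t-\e^2\bD\Delta-\bA(x,t)+b(x,N_\e(t)).
\]
The argument then has three parts.

First, a duality argument shows that the proportions of the $m$ populations relax to $\bpsi$ in a time of order $\e$. This allows us to run the scalar $BV$ estimate of \cite{PB,BMP} on $\bphi\cdot\bn^\e$. Weighting by a dual eigenvector is a familiar device for structured populations, see e.g.\ \cite{NP}.

Second, we compare $\bn^\e$ with explicit barriers. As in Barles, Evans and Souganidis \cite{BES}, a barrier is a principal eigenvector multiplied by $e^{S/\e}$. For the upper barrier, $S$ is a mollification of the value function. It is classical that Jensen's inequality preserves one side of a convex Hamilton-Jacobi equation. Here uniform convexity gives an additional variance term, which absorbs the errors due to diffusion and coupling.

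For scalar equations without constraint, the rate $\e|\ln\e|$ is due to Chaintron and Daudin \cite{CD} and to Cirant and Goffi \cite{CG}; see also Qi \cite{Q}. These authors use adjoint and entropy methods. Time weights that are singular at the ends of the interval, like our function $K$ below, also occur in \cite{CG,Q}. For scalar Neumann problems, Goffi \cite{G} obtains the rate $\sqrt\e$, with one-sided improvements. Rates for first order systems with fast switching were studied by Mitake and Tran \cite{MT}.

Third, we show that the constrained problem is Lipschitz stable with respect to errors in the constraint. This is a quantitative version of the uniqueness proof of Calvez and Lam \cite{CL}, from which we borrow the comparison of optimal paths and the integration by parts.

\subsection{The technical statements}

It is convenient to work under a uniform version of the hypotheses:
\begin{itemize}
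\item[(U)] $\inf A_{ij}>0$ for $(i,j)\in\mathcal I$, the $u^\e_{i,0}$ have a common global Lipschitz constant, and $u_0^\e\to u_0$ uniformly on $\R^k$.
\end{itemize}

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} under (U), with $B_R$ and $B_{R'}$ replaced by $\R^k$.
\end{lemma}

The proof is a truncation, given in the Appendix. We assume (U) until the end of Section \ref{sec:conv}.

\begin{theorem}\label{thm:tech}
Assume (H1)--(H4) and (U).
\begin{enumerate}
\item \textup{\texttt{Composition.}} For $\bg\in W^{1,\infty}(\R^k;\R^m)$ and at each time $t\in[0,T]$,
\[
\Big|\int\bg\cdot\bn^\e\,dx-\int(\bg\cdot\bpsi)(\bphi\cdot\bn^\e)\,dx\Big|\le C\|\bg\|_{W^{1,\infty}}\big(\e+e^{-ct/\e}\big).
\]
\item \textup{\texttt{Total mass.}} We have $N_\e'(t)\ge-C-C\e^{-1}e^{-ct/\e}$ and $\int_0^T|N_\e'|\,dt\le C$.
\item \textup{\texttt{Linear estimate.}} For all $i$, we have $|u_i^\e-V[u_0^\e,N_\e]|\le C\kappa_\e$ on $\R^k\times[\e,T]$.
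\item \textup{\texttt{Stability.}} Let $N^1,N^2:[0,T]\to[c_N,C_N]$ have total variation at most $\mathcal V$, and set $V^j=V[u_0,N^j]$. Suppose that $|\max_xV^j(x,t)|\le\eta$ for $j=1,2$ and all $t\in[0,T]$. Then
\[
\|V^1-V^2\|_{\infty}+\sup_{t\le T}\Big|\int_0^t(N^1-N^2)\,ds\Big|+\int_0^T|N^1-N^2|^2ds\le C_{\mathcal V}\,\eta .
\]
\end{enumerate}
\end{theorem}

\section{The intermediate technical results}\label{sec:tech}

\subsection{The Hamiltonian and the value function}

We parametrise matrices by $\xi=\big((\xi_{ii})_i,(\xi_{ij})_{(i,j)\in\mathcal I}\big)$. The matrix $\bA[\xi]$ has diagonal entries $\xi_{ii}$, entries $e^{\xi_{ij}}$ for $(i,j)\in\mathcal I$, and zeros elsewhere. By (U), $\bA(x,t)=\bA[\xi(x,t)]$, where $\xi$ is Lipschitz and takes values in a compact convex set $\Xi$. Under (H5), $D_x^2\xi$ is bounded. Mollifications of $\xi$ also take values in $\Xi$.

For $s\ge0$, let $F(s,\xi)$ be the principal eigenvalue of $s\bD+\bA[\xi]$, and let $\bPsi(s,\xi)$ be the positive right eigenvector with $\bone\cdot\bPsi=1$. By the Perron-Frobenius theorem, this eigenvalue is simple and all the others have smaller real part. Hence $F$ and the normalised eigenvectors are smooth in $(s,\xi)$. Note that $\lambda(x,t,p)=F(|p|^2,\xi(x,t))$.

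\begin{lemma}\label{lem:F}
There is $\theta>0$ such that, for all $s,s'\ge0$ and $\xi,\xi'\in\Xi$,
\begin{gather*}
|F(s,\xi)-\bar ds|\le C,\qquad |F(s,\xi)-F(s,\xi')|\le C|\xi-\xi'|,\\
\partial_sF(s,\xi)\ge\theta,\qquad F(s',\xi)\ge F(s,\xi)+\partial_sF(s,\xi)(s'-s).
\end{gather*}
\end{lemma}

\begin{proof}
The Collatz-Wielandt formula reads
\[
F(s,\xi)=\min_{y\in\R^m}\max_i\Big(sd_i+\xi_{ii}+\sum_{j:(i,j)\in\mathcal I}e^{\xi_{ij}+y_j-y_i}\Big).
\]
The maximum is jointly convex in $(s,\xi,y)$, so $F$ is convex; this property goes back to Kingman \cite{K}. The last inequality follows. Taking $y=0$ for an upper bound and dropping the exponentials for a lower bound, we see that $F(s,\xi)-\bar ds$ is bounded for $\xi$ in any bounded set, uniformly in $s$. A convex function bounded on the unit neighbourhood of $\Xi$ is Lipschitz on $\Xi$, with a constant depending only on the bound. This gives the second inequality. Finally, $\partial_sF(s,\xi)\ge\partial_sF(0,\xi)=\bphi\cdot\bD\bpsi$, where $\bphi,\bpsi$ are the eigenvectors of $\bA[\xi]$. This quantity is positive and continuous on $\Xi$.
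\end{proof}

The next lemma also applies, with the same constants, when $\xi$ and $b$ are mollified.

\begin{lemma}\label{lem:V}
Let $g\in\{u_0,u_0^\e\}$ and let $N:[0,T]\to[c_N,C_N]$ be measurable. Then $V=V[g,N]$ is $C$-Lipschitz in $(x,t)$ and $V\le C-a|x|$. The supremum in \eqref{value} is attained, and every optimal path satisfies $|\dot\gamma|\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F}, $L$ is Lipschitz in $(x,t)$ uniformly in $w$, and $|L-|w|^2/(4\bar d)|\le C$. Optimal paths exist by Tonelli's theorem. The upper bound follows from $L\ge a|w|-C$. Translating paths shows that $V$ is Lipschitz in $x$. Dynamic programming then gives
\[
V(x,t)-Ch\le V(x,t+h)\le\sup_y\Big(V(y,t)-\frac{|x-y|^2}{4\bar dh}\Big)+Ch\le V(x,t)+Ch .
\]
Along an optimal path, $L+b=-\frac{d}{ds}V(\gamma(s),s)\le C(1+|\dot\gamma|)$ almost everywhere. This bounds $\dot\gamma$.
\end{proof}

\subsection{Composition of the population}

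If $\bzeta$, $\partial_s\bzeta$, $\nabla\bzeta$ and $\Delta\bzeta$ are bounded, then
\begin{equation}\label{dual}
\e\frac{d}{ds}\int\bzeta\cdot\bn^\e\,dx=\int\big(\e\partial_s\bzeta+\e^2\bD\Delta\bzeta+(\bA^T-b)\bzeta\big)\cdot\bn^\e\,dx .
\end{equation}
Let $\hat\xi,\hat b,\hat\bg$ be the mollifications of $\xi,b,\bg$ at scale $\e$. Put $\hat\bA=\bA[\hat\xi]$ and $\hat\lambda=F(0,\hat\xi)$, and let $\hat\bphi,\hat\bpsi$ be the normalised eigenvectors of $\hat\bA$. The functions $\hat\bA,\hat b,\hat\lambda,\hat\bphi,\hat\bpsi$ differ by $O(\e)$ from their unmollified versions. They are uniformly Lipschitz, and uniformly bounded for the norm
\[
\|f\|_*=\|f\|_\infty+\|\nabla f\|_\infty+\e\|D^2f\|_\infty .
\]
Moreover $c\bone\le\hat\bphi\le C\bone$.

\begin{proof}[Proof of 1.\ of Theorem \ref{thm:tech}]
We may assume $\|\bg\|_{W^{1,\infty}}\le1$. Fix $t$, and in this proof freeze $\hat\xi,\hat\bA,\hat\lambda,\hat\bphi,\hat\bpsi$ at time $t$. We consider times $s$ for which $\sigma:=(t-s)/\e$ lies in $[0,\sigma_*]$, where $\sigma_*=\min(t/\e,\e^{-1/2})$. Set
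\[
W(x,s)=\exp\Big(\sigma\hat\lambda(x)-\frac1\e\int_s^t\hat b(x,N_\e(\tau))\,d\tau\Big),\qquad I(s)=\int W\,\hat\bphi\cdot\bn^\e(x,s)\,dx .
\]
Let $\bff(x,\sigma)$ solve $\partial_\sigma\bff=(\hat\bA^T-\hat\lambda)\bff$. Then $\bzeta=W\bff$ satisfies $\e\partial_s\bzeta+(\hat\bA^T-\hat b)\bzeta=0$. We also have
\[
|\nabla W|\le C\sigma W,\qquad|\Delta W|\le C(\sigma/\e+\sigma^2)W,\qquad|\bA(x,s)-\hat\bA(x)|\le C\e(1+\sigma).
\]
Since $\e\sigma\le1$, identity \eqref{dual} yields
\begin{equation}\label{dual2}
\Big|\frac{d}{ds}\int W\bff\cdot\bn^\e\,dx\Big|\le C(1+\sigma)\,\|\bff(\cdot,\sigma)\|_*\,I(s).
\end{equation}

First take $\bff=\hat\bphi$. We get $|I'|\le C(1+\sigma)I$, and hence
\[
I(s)\le I(t)\,e^{C\e(\sigma_*+\sigma_*^2)}\le C .
\]

Next, for $\xi\in\Xi$ with eigenvectors $\bphi,\bpsi$, define
\[
\bQ_\sigma(\xi)=e^{\sigma(\bA[\xi]^T-F(0,\xi))}\,(\mathbf I-\bphi\bpsi^T).
\]
This matrix is the Cauchy integral of $e^{\sigma z}(z-\bA[\xi]^T+F(0,\xi))^{-1}$ around the non-zero eigenvalues. By compactness of $\Xi$, one contour in $\{\mathrm{Re}\,z\le-c\}$ works for all $\xi\in\Xi$. So $\bQ_\sigma$ and its first two derivatives in $\xi$ are $O(e^{-c\sigma})$. Take $\bff=\bQ_\sigma(\hat\xi)\hat\bg$, so that $\|\bff(\cdot,\sigma)\|_*\le Ce^{-c\sigma}$. Integrating \eqref{dual2} over $[t-\e\sigma_*,t]$ gives
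\[
\Big|\int\big(\hat\bg-(\hat\bg\cdot\hat\bpsi)\hat\bphi\big)\cdot\bn^\e(x,t)\,dx\Big|\le Ce^{-c\sigma_*}+C\e\int_0^\infty(1+\sigma)e^{-c\sigma}d\sigma\le C\big(\e+e^{-ct/\e}\big).
\]
Removing the hats costs $O(\e)$.
\end{proof}

\subsection{Variation of the total mass}

\begin{proof}[Proof of 2.\ of Theorem \ref{thm:tech}]
The mollified functions are now evaluated at the current time. Put
\[
\hat h(x,t)=\hat\lambda(x,t)-\hat b(x,N_\e(t)),\qquad J(t)=\int\hat h\,\hat\bphi\cdot\bn^\e\,dx,\qquad\omega(t)=\e+e^{-ct/\e}.
\]
By \eqref{dual}, $\e N_\e'=\int\bg\cdot\bn^\e dx$ with $\bg=(\bA^T-b)\bone$. Since $\bg\cdot\bpsi=\lambda(x,t,0)-b$, point 1 gives
\begin{equation}\label{NJ}
\e N_\e'=J+O(\omega).
\end{equation}
Applying \eqref{dual} to $\bzeta=\hat h\hat\bphi$, we find
\[
\e J'=\int\hat h^2\,\hat\bphi\cdot\bn^\e\,dx-\beta(t)\,\e N_\e'+O(\e),\qquad\beta(t):=\int\partial_N\hat b\;\hat\bphi\cdot\bn^\e\,dx\in[c,C].
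\]
The first integral is non-negative, so $\e J'\ge-\beta J-C\omega$. The negative part of $J$ therefore satisfies $\e(J_-)'\le-cJ_-+C\omega$ almost everywhere. As $|J(0)|\le C$, we obtain $J_-\le C(\e+e^{-ct/\e})$, with a smaller $c$. With \eqref{NJ}, this is the lower bound on $N_\e'$. Finally,
\[
\int_0^T|N_\e'|\,dt=N_\e(T)-N_\e(0)+2\int_0^T(N_\e')_-\,dt\le C.\qedhere
\]
\end{proof}

\subsection{Approximate solutions of the linear system}

Set $\Lambda=\e^{-1/3}$ in general, and $\Lambda=1$ under (H5). In both cases $\e\Lambda+\e|\ln\e|\le C\kappa_\e$. Let $\tilde\xi,\tilde b$ be the mollifications of $\xi,b$ at scale $\e\Lambda$. Then
\[
|\tilde\xi-\xi|+|\tilde b-b|\le C\e\Lambda,\qquad|D^2_x\tilde\xi|+|D_x^2\tilde b|\le C\Lambda^2 .
\]
Define
\[
G(x,t,p)=F(|p|^2,\tilde\xi(x,t))-\tilde b(x,N_\e(t)).
\]
We often omit the variable $t$. For $p$ in a bounded set,
\begin{equation}\label{Gb}
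|G_x|+|G_p|+|G_{xp}|\le C,\qquad|G_{xx}|\le C\Lambda^2 .
\end{equation}
For all $p,p'$, Lemma \ref{lem:F} gives
\begin{equation}\label{Gc}
G(x,p')\ge G(x,p)+G_p(x,p)\cdot(p'-p)+\theta|p'-p|^2,\qquad|G_p(x,p)|\ge2\theta|p| .
\end{equation}

Let $v$ be the value function \eqref{value} with data $(u_0^\e,N_\e)$ and coefficients $\tilde\xi,\tilde b$. By Lemma \ref{lem:F}, $|v-V[u_0^\e,N_\e]|\le C\e\Lambda$. Point 3 of Theorem \ref{thm:tech} thus reduces to
\begin{equation}\label{goal}
|u_i^\e-v|\le C\e(\Lambda+|\ln\e|)\qquad\text{on }\R^k\times[\e,T].
\end{equation}

The function $G$ is smooth in $(x,p)$, continuous in $t$ and uniformly convex in $p$. We use two classical facts from the calculus of variations (see \cite[Chapter 6]{CS}). First, $\partial_tv=G(x,t,\nabla v)$ almost everywhere. Second, along an optimal path $\gamma$, the Euler-Lagrange equation provides a $C^1$ function $p(t)$ such that
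\begin{equation}\label{char}
\dot\gamma=-G_p(\gamma,p),\qquad\dot p=G_x(\gamma,p),\qquad\frac{d}{dt}v(\gamma(t),t)=G(\gamma,p)+p\cdot\dot\gamma .
\end{equation}
By Lemma \ref{lem:V}, \eqref{Gc} and \eqref{Gb}, we have $|\dot\gamma|+|p|+|\dot p|\le C$.

\begin{lemma}\label{lem:WKB}
Let $S$ be smooth in $x$, with $S$ and $\nabla S$ locally Lipschitz in $t$, and suppose $|\nabla S|\le P_0$. Put $\bPhi[S]=\bPsi(|\nabla S|^2,\tilde\xi)\,e^{S/\e}$. Then $ce^{S/\e}\le\Phi_i[S]\le e^{S/\e}$ and, almost everywhere,
\[
\Big|\frac{(\cL\bPhi[S])_i}{\Phi_i[S]}-\big(\partial_tS-G(x,\nabla S)\big)\Big|\le C\,\mathcal E[S],
\]
where $c,C$ depend on $P_0$ and
\[
\mathcal E[S]=\e\Lambda+\e|D^2S|+\e|\nabla\partial_tS|+\e^2|D^2S|^2+\e^2|D^3S| .
\]
\end{lemma}

\begin{proof}
Write $\bPsi$ for $\bPsi(|\nabla S|^2,\tilde\xi)$. Its arguments stay in a compact set, so $c\le\Psi_i\le1$. The eigenvalue equation gives
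\begin{align*}
e^{-S/\e}\cL\bPhi[S]={}&(\partial_tS-G)\bPsi+(\bA[\tilde\xi]-\bA+b-\tilde b)\bPsi+\e\partial_t\bPsi\\
&-\bD\big(\e\Delta S\,\bPsi+2\e(\nabla S\cdot\nabla)\bPsi+\e^2\Delta\bPsi\big).
\end{align*}
By the chain rule,
\[
|\partial_t\bPsi|\le C(1+|\nabla\partial_tS|),\quad|\nabla\bPsi|\le C(1+|D^2S|),\quad|\Delta\bPsi|\le C(\Lambda^2+|D^2S|^2+|D^3S|).
\]
The claim follows since $\e\Lambda\le1\le\Lambda$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in \eqref{goal}]
Fix $t_1\in(0,T]$. For $t\in[0,t_1]$, set
\[
K(t)=\Lambda+\frac1{t+\e}+\frac1{t_1-t+\e},\qquad\ell=\sqrt{\e/K},\qquad q=\sqrt{\e K}.
\]
We have $|K'|\le K^2$ and $K\le3/\e$. Consequently
\begin{equation}\label{scales}
\frac\e\ell=q,\qquad\ell\le\Lambda\ell\le q,\qquad|\ell'|\le q,\qquad\e\Lambda\le q^2,\qquad\ell(0),\,\ell(t_1)\le\e .
\end{equation}
Define $S(x,t)=\E\,v(x+\ell(t)X,t)$. For given $(x,t)$, write
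\[
P=\nabla v(x+\ell X,t),\qquad\bar p=\E P=\nabla S(x,t),\qquad\Gamma^2=\E|P-\bar p|^2 .
\]
These quantities are bounded by Lemma \ref{lem:V}. For almost every $t$ and all $x$,
\begin{equation}\label{St}
\partial_tS=\E\,G(x+\ell X,P)+\ell'\,\E[X\cdot(P-\bar p)].
\end{equation}

\textbf{The gain from convexity.} By \eqref{Gc},
\[
G(x+\ell X,P)\ge G(x+\ell X,\bar p)+G_p(x+\ell X,\bar p)\cdot(P-\bar p)+\theta|P-\bar p|^2 .
\]
We take expectations. Since $\E X=0$, the first term on the right contributes at least $G(x,\bar p)-C\Lambda^2\ell^2$. Since $\E(P-\bar p)=0$, we may subtract $G_p(x,\bar p)$ in the second term, which thus contributes at least $-C\ell\Gamma$. The last term of \eqref{St} is at least $-C|\ell'|\Gamma$. By \eqref{scales},
\begin{equation}\label{gain}
\partial_tS-G(x,\nabla S)\ge\theta\Gamma^2-Cq\Gamma-Cq^2 .
\end{equation}

\textbf{The error terms.} Differentiating the Gaussian kernel gives $D^2S=\ell^{-1}\E[(P-\bar p)\otimes X]$. Hence $|D^2S|\le C\Gamma/\ell$, and in the same way $|D^3S|\le C/\ell^2$. The last term of \eqref{St} equals $\ell'\ell\Delta S$, so
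\[
\nabla\partial_tS=\ell^{-1}\E\big[X\big(G(x+\ell X,P)-G(x,\bar p)\big)\big]+\ell'\ell\,\nabla\Delta S .
\]
It follows that $|\nabla\partial_tS|\le C(\Gamma+\ell+|\ell'|)/\ell$. By \eqref{scales} and $\Gamma\le C$, we obtain $\mathcal E[S]\le C(q\Gamma+q^2)$.

\textbf{Comparison.} Lemma \ref{lem:WKB}, \eqref{gain} and Young's inequality give
\[
\frac{(\cL\bPhi[S])_i}{\Phi_i[S]}\ge\theta\Gamma^2-Cq\Gamma-Cq^2\ge-Cq^2=-C\e K(t).
\]
Also $|S-v|\le C\e$ at times $0$ and $t_1$. For $C_1$ large, $\bPhi[S]\exp(C_1+C_1\int_0^tK)$ is therefore a supersolution of $\cL$ which lies above $\bn^\e$ at $t=0$. By the comparison principle (see the Appendix),
\[
u_i^\e(x,t_1)\le v(x,t_1)+C\e+C\e\int_0^{t_1}K\,dt\le v(x,t_1)+C\e(\Lambda+|\ln\e|).\qedhere
\]
\end{proof}

\subsection{The lower bound}

We first cross the initial layer.

\begin{lemma}\label{lem:layer}
For all $i$ and $x$, we have $u_i^\e(x,\e)\ge v(x,\e)-C\e$.
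\end{lemma}

\begin{proof}
By (U), there is a constant irreducible matrix $\bA_*$, with non-negative off-diagonal entries, such that $\bA_*\le\bA-b\,\mathbf I$ everywhere. Fix $j$, and let $\mathbf e_j$ be the $j$-th basis vector. Let $f$ be the mollification of $u^\e_{j,0}$ at scale $\e$, lowered by $C\e$ so that $f\le u^\e_{j,0}$. Since $|\e\Delta f|+|\nabla f|^2\le C$, the function
\[
e^{f(x)/\e}\,e^{t(\bA_*-B\mathbf I)/\e}\,\mathbf e_j
\]
is a subsolution of $\cL$ for a large constant $B$. It lies below $\bn^\e$ at $t=0$. All entries of $e^{\bA_*}$ are positive, so $u_i^\e(x,\e)\ge u^\e_{j,0}(x)-C\e$. We maximise over $j$ and use $|v(x,\e)-u_0^\e(x)|\le C\e$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{goal}]
Fix $(x_1,t_1)\in\R^k\times[\e,T]$. Let $\gamma$ be optimal for $v(x_1,t_1)$, and let $p$ be as in \eqref{char}. For $t\in[\e,t_1]$, we now set $K(t)=\Lambda+1/t$ and $\rho=1/K$. Then $\rho\le1$, $0\le\rho'\le1$, $\rho(\e)\le\e$ and $\e K\le2$. With $y=x-\gamma(t)$, put
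\[
\Theta=\sqrt{\rho^2+|y|^2}-\rho,\qquad z=\nabla\Theta=\frac{y}{\sqrt{\rho^2+|y|^2}},
\]
and
\[
S(x,t)=v(\gamma(t),t)+p(t)\cdot y-M(t)\,\Theta,\qquad M(t)=M_0+M_1t .
\]
The constants $M_0,M_1>0$ are chosen below. We have $\nabla S=p-Mz$ and
\[
0\le-\partial_\rho\Theta=1-\sqrt{1-|z|^2}\le|z|^2 .
\]
By \eqref{char},
\[
\partial_tS\le G(\gamma,p)+G_x(\gamma,p)\cdot y-Mz\cdot G_p(\gamma,p)-M_1\Theta+M|z|^2 .
\]
By \eqref{Gc},
\[
G(x,\nabla S)\ge G(x,p)-Mz\cdot G_p(x,p)+\theta M^2|z|^2 .
\]
We subtract and apply \eqref{Gb} at the point $p(t)$, so that the constants do not depend on $M$. This gives
\[
\partial_tS-G(x,\nabla S)\le C\min(\Lambda^2|y|^2,|y|)+CM|z|\min(|y|,1)+(M-\theta M^2)|z|^2-M_1\Theta .
\]
If $|y|\le\rho$, then $|y|\le\Lambda|y|\le|y|/\rho\le\sqrt2|z|$. If $|y|\ge\rho$, then $1\le\sqrt2|z|$ and $|y|\le\Theta+1\le\Theta+2|z|^2$. In both cases, for some $C_2$ independent of $M$,
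\[
\partial_tS-G(x,\nabla S)\le(C_2+C_2M-\theta M^2)|z|^2+(C_2-M_1)\Theta .
\]
We take $M_1=C_2$. We then take $M_0$ so large that the right-hand side is non-positive and $M_0\ge\sup|p|+\|\nabla v\|_\infty$. Both constants are independent of $\e$ and $(x_1,t_1)$.

Direct differentiation gives $|\nabla S|\le C$, $|D^2S|+|\nabla\partial_tS|\le CK$ and $|D^3S|\le CK^2$. Hence $\mathcal E[S]\le C\e K$. Since $\Theta\ge|y|-\e$ at $t=\e$, we also have $S(x,\e)\le v(x,\e)+C\e$. By Lemmas \ref{lem:WKB} and \ref{lem:layer}, for $C_3$ large, $\bPhi[S]\exp(-C_3-C_3\int_\e^tK)$ is a subsolution of $\cL$ which lies below $\bn^\e$ at $t=\e$. Finally $S(x_1,t_1)=v(x_1,t_1)$, so comparison yields
\[
u_i^\e(x_1,t_1)\ge v(x_1,t_1)-C\e(\Lambda+|\ln\e|).
\]
This completes the proof of \eqref{goal}, and of point 3 of Theorem \ref{thm:tech}.
\end{proof}

\subsection{Stability of the constrained problem}

\begin{proof}[Proof of 4.\ of Theorem \ref{thm:tech}]
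Set $Z(t)=\int_0^t(N^1-N^2)\,ds$, and let $\mu=ds+|dN^1|+|dN^2|$. This measure on $(0,T)$ has mass at most $T+2\mathcal V$. For a path $\gamma$ on $[0,t]$ with $|\dot\gamma|\le C$, write
\[
\mathcal D(\gamma):=\int_0^t\big[b(\gamma,N^1)-b(\gamma,N^2)\big]ds=\int_0^t\beta Z'\,ds,
\]
where
\[
\beta(s)=\int_0^1\partial_Nb\big(\gamma(s),\tau N^1(s)+(1-\tau)N^2(s)\big)\,d\tau .
\]
By (H3), $c\le\beta\le C$ and $|d\beta|\le C\mu$. Since $Z$ is Lipschitz and $Z(0)=0$, integration by parts gives
\begin{equation}\label{ibp}
\mathcal D(\gamma)=\beta(t-)Z(t)-\int_{(0,t)}Z\,d\beta .
\end{equation}

Let $\gamma$ be optimal for $V^1$ at a maximum point of $V^1(\cdot,t)$. Its payoff for $N^2$ equals $\max V^1(\cdot,t)+\mathcal D(\gamma)$, and cannot exceed $\max V^2(\cdot,t)$. Hence $\mathcal D(\gamma)\le2\eta$, and \eqref{ibp} bounds $Z(t)$ from above. Exchanging $N^1$ and $N^2$, we arrive at
\[
|Z(t)|\le C\eta+C\int_{(0,t)}|Z|\,d\mu\qquad\text{for all }t\in[0,T].
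\]
We iterate this inequality. The intervals of integration are open, so only sets $\{s_1<\dots<s_j\}$ with strict inequalities appear. By symmetry, such a set has $\mu^{\otimes j}$-measure at most $\mu((0,T))^j/j!$, even if $\mu$ has atoms. Therefore
\[
\|Z\|_\infty\le C\eta\,e^{C\mu((0,T))}\le C_{\mathcal V}\,\eta .
\]

By \eqref{ibp} and Lemma \ref{lem:V}, $|\mathcal D(\gamma)|\le C_{\mathcal V}\eta$ for every optimal path of $V^1$ or $V^2$. This bounds $\|V^1-V^2\|_\infty$. A last integration by parts gives
\[
\int_0^T|N^1-N^2|^2ds=\int_0^T(N^1-N^2)Z'\,ds\le(C_N+2\mathcal V)\|Z\|_\infty.\qedhere
\]
\end{proof}

\section{The Hamilton-Jacobi convergence result}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction} we may assume (U). Put $\eta_\e=\kappa_\e+\|u_0^\e-u_0\|_\infty$.

\medskip
\textbf{$\bullet$ The approximate constraint.} Let $V_\e=V[u_0,N_\e]$ and $\mathfrak m(t)=\max_xV_\e(x,t)$. By point 3 of Theorem \ref{thm:tech},
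\begin{equation}\label{lin}
|u_i^\e-V_\e|\le C\eta_\e\qquad\text{on }\R^k\times[\e,T].
\end{equation}
Let $t\ge\e$. We integrate $n_i^\e$ over a ball of radius $\e$ centred at a maximum point of $V_\e(\cdot,t)$. Since $V_\e$ is Lipschitz, this gives $C_N\ge c\e^ke^{(\mathfrak m(t)-C\eta_\e)/\e}$. By \eqref{apriori}, a fixed ball carries a mass at least $c_N/2$, so $c_N/2\le Ce^{(\mathfrak m(t)+C\eta_\e)/\e}$. As $\e|\ln\e|\le C\eta_\e$, we obtain
\begin{equation}\label{constraint}
|\mathfrak m(t)|\le C\eta_\e .
\end{equation}
Since $\mathfrak m$ is Lipschitz, \eqref{constraint} also holds on $[0,\e]$.

\medskip
\textbf{$\bullet$ Existence, uniqueness and the rate.} By point 2 of Theorem \ref{thm:tech} and Helly's theorem, a subsequence of $(N_\e)$ converges in $L^1(0,T)$ to some $N\in BV(0,T)$. Along it,
\[
\|V_\e-V[u_0,N]\|_\infty\le C\|N_\e-N\|_{L^1}\to0 .
\]
By \eqref{constraint}, $u=V[u_0,N]$ and $N$ solve \eqref{HJ}. Uniqueness is point 4 of Theorem \ref{thm:tech} with $\eta=0$.

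Now, for every small $\e$, apply point 4 to $N^1=N_\e$ and $N^2=N$, with $\eta=C\eta_\e$. The total variations are bounded independently of $\e$. Together with \eqref{lin}, this proves \eqref{rate}.

\medskip
\textbf{$\bullet$ The zeros of $u$ and the monotonicity of $N$.} In the setting of \cite{CL}, this monotonicity is known as the pessimization principle. Let $h(x,t,N)=\lambda(x,t,0)-b(x,N)$. Since $\lambda$ is minimal at $p=0$, we have $L+b\ge-h$, with equality at $w=0$.

Let $t_0\in(0,T)$ and $u(x_0,t_0)=0$, and let $\gamma$ be optimal for $u(x_0,t_0)$. We use $u\le0$ and dynamic programming, first along $\gamma$ and then along the constant path $x_0$. For $s<t_0<t$ this gives
\[
\int_s^{t_0}h(\gamma(\tau),\tau,N(\tau))\,d\tau\ge0\ge\int_{t_0}^th(x_0,\tau,N(\tau))\,d\tau .
\]
By left-continuity, $h(x_0,t_0,N(t_0))\ge0$. If $N$ is continuous at $t_0$, the second inequality gives $h(x_0,t_0,N(t_0))=0$. This is the last inclusion in point 3 of Theorem \ref{thm:main}.

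Suppose now that $\bA$ does not depend on $t$. Since $h$ is strictly decreasing in $N$, every interval $(t_0,t)$ contains a time $\tau$ with $N(\tau)\ge N(t_0)$. Given $0<t_1<t_2\le T$, let $t_*$ be the supremum of the $t\in[t_1,t_2]$ such that $N(t)\ge N(t_1)$. By left-continuity $N(t_*)\ge N(t_1)$, and the previous property excludes $t_*<t_2$. So $N$ is non-decreasing.

\medskip
\textbf{$\bullet$ Convergence in the sense of measures.} Let $t\in(0,T)$ be a continuity point of $N$. For small $\e$ we have $N_\e'\ge-C$ on $[t/2,T]$. Thus, for small $\tau>0$,
\[
\frac1\tau\int_{t-\tau}^tN_\e\,ds-C\tau\le N_\e(t)\le\frac1\tau\int_t^{t+\tau}N_\e\,ds+C\tau .
\]
Letting $\e\to0$ and then $\tau\to0$ gives $N_\e(t)\to N(t)$. Tightness follows from \eqref{apriori}. Let $\bn$ be a limit point of $\bn^\e(\cdot,t)$, and set $\nu=\bphi\cdot\bn$. Point 1 of Theorem \ref{thm:tech} gives $\bn=\bpsi\nu$, so $\nu$ has mass $N(t)$. By \eqref{rate}, $\bn^\e(\cdot,t)\to0$ uniformly on compact subsets of $\{u(\cdot,t)<0\}$. Hence $\mathrm{supp}\,\nu\subset\{u(\cdot,t)=0\}$.
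\end{proof}

\section{An application: two populations on a half-line}\label{sec:app}

\subsection{The model of L\'eculier and Roux}

The system of \cite{LR} is \eqref{main} posed for $x\in\R_+$, with Neumann conditions and
\begin{equation}\label{LR}
m=2,\qquad\bA=\begin{pmatrix}r_1(x)&\delta_1(x)\\ \delta_2(x)&r_2(x)\end{pmatrix},\qquad b(x,N)=N .
\end{equation}
There $r_i,\delta_i\in W^{2,\infty}(\R_+)$, $\delta_i>0$, and $r_1+\delta_2$, $r_2+\delta_1$ take values in $[c_N,C_N]$. In this case
\[
\lambda=\frac12\Big((d_1+d_2)p^2+r_1+r_2+\sqrt{\big((d_1-d_2)p^2+r_1-r_2\big)^2+4\delta_1\delta_2}\Big),
\]
so $\lambda-N$ is the Hamiltonian of \cite{LR}. One difference in the hypotheses should be noted. The Lipschitz condition on the initial data is written in \cite{LR} for the densities, whereas (H4) imposes it, locally, on their Hopf-Cole transforms. On the other hand, the lower bound on the decay of $\delta_i$ required in \cite{LR} is not needed here.

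\begin{corollary}
For \eqref{LR}, under (H1) and (H4), the conclusions of Theorem \ref{thm:main} hold on $\R_+$ with $\kappa_\e=\e^{2/3}$, and $u$ satisfies the Neumann condition in the viscosity sense. If $r_i'(0)=\delta_i'(0)=0$ for $i=1,2$, they hold with $\kappa_\e=\e|\ln\e|$.
\end{corollary}

\begin{proof}
Extend all functions evenly and halve the densities. This preserves $N_\e$ and shifts $u_i^\e$ by $\e\ln2$. The extended coefficients are Lipschitz, and they satisfy (H5) when their derivatives vanish at $0$. So Theorem \ref{thm:main} applies, and $u$ is even.

Suppose that $u-\varphi$ has a local maximum at $(0,t)$ relative to $\{x\ge0\}$, with $-\partial_x\varphi(0,t)>0$. Then $\varphi(|x|,s)\le\varphi(x,s)$ near this point. The maximum is therefore two-sided, and the subsolution inequality holds. Minima are treated in the same way.
\end{proof}

The same reflection handles the quadrant of traits proposed in the conclusion of \cite{LR}. Rates that depend on time in a Lipschitz way are covered as well.

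\subsection{Optimality of the rates}

\begin{proposition}\label{prop:sharp}
Consider \eqref{LR} with $d_1=d_2=1$, $\delta_1=\delta_2=1$, $r_1=r_2=r$ and $T=1$.
\begin{enumerate}
\item Let $r=0$ and $u^\e_{i,0}=u_0=-(x-1)_+$. Then (H5) holds, and
\[
u_i^\e(2,1)-u(2,1)\le-\tfrac12\e|\ln\e|+C\e,\qquad|u_i^\e(0,1)-u(0,1)|\le C\e .
\]
\item Let $r$ be smooth and non-increasing, with $r=1-x$ on $[0,1/2]$ and $r=0$ on $[1,\infty)$. Let $n_i^\e(x,0)=(2\e)^{-1}e^{-x/\e}$, so that $|u_0^\e-u_0|\le C\e|\ln\e|$ with $u_0=-x$. Then, for small $\e$,
\[
u_i^\e(6,1)-u(6,1)\ge\int_0^1(N-N_\e)\,dt\ge\tfrac13\e^{2/3}-C\e|\ln\e| .
\]
\end{enumerate}
\end{proposition}

In the first example, no additive normalisation of $u_i^\e$ removes the logarithm. In the second, the coefficients are smooth on $\R_+$. The loss comes from the boundary, and $\e^{2/3}$ is the usual Airy scale of a linear potential.

\begin{proof}
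In both cases $n_1^\e=n_2^\e$ and $L=w^2/4-1-r$. We extend the data evenly when convenient.

\textbf{The first example.} The constraint holds with $N\equiv1$, so this is the solution by uniqueness. Thus $u(x,1)=\max_y\,(u_0(y)-(x-y)^2/4)$. Moreover,
\[
n_i^\e(x,1)=\frac{N_\e(1)}{N_\e(0)}\,\frac1{\sqrt{4\pi\e}}\int_\R e^{(u_0(y)-(x-y)^2/4)/\e}\,dy .
\]
At $x=0$ we have $u=0$ and $c\le n_i^\e\le C$. At $x=2$ we have
\[
u_0(y)-\tfrac14(2-y)^2\le-\tfrac14-\tfrac12|y-1|,
\]
with equality at $y=1$. Hence $u(2,1)=-1/4$ and $n_i^\e(2,1)\le C\e^{1/2}e^{-1/(4\e)}$.

\textbf{The second example.} With $N\equiv2$, every payoff is non-positive and the path $\gamma\equiv0$ has payoff $0$. So $N\equiv2$ by uniqueness. The sum $n=n_1^\e+n_2^\e$ solves
\[
\e\partial_tn=\e^2\partial_{xx}n+(1+r-N_\e)n .
\]
Let $\ell=\e^{2/3}\le1/2$. We integrate $n(x)^2\le2n(x+\ell)^2+2\ell\int_x^{x+\ell}(\partial_xn)^2$ over $(0,\ell)$, and use $1-r\ge\ell$ on $[\ell,\infty)$. This gives
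\[
\ell\int_0^\infty n^2\le3\int_0^\infty(1-r)n^2+2\e^2\int_0^\infty(\partial_xn)^2 .
\]
The energy identity then yields
\[
\frac\e2\frac{d}{dt}\|n\|_{L^2}^2\le\Big(2-N_\e-\frac\ell3\Big)\|n\|_{L^2}^2 .
\]
We have $\|n(0)\|_{L^2}^2\le1/\e$, while $\|n(1)\|_{L^2}\ge c$ by \eqref{apriori}. Integrating in time proves the second inequality of the statement.

Since $r\ge0$, comparison with the Neumann heat flow gives, for small $\e$,
\[
n_i^\e(6,1)\ge\frac{e^{(1-\int_0^1N_\e)/\e}}{2\e\sqrt{4\pi\e}}\int_0^\infty e^{-(y+(6-y)^2/4)/\e}dy\ge\exp\Big(\frac1\e\Big(-6+\int_0^1(2-N_\e)\,dt\Big)\Big).
\]
Here we used $y+(6-y)^2/4=5+(y-4)^2/4$. It remains to check that $u(6,1)\le-6$. A path from $y$ to $6$ that stays in $[1,\infty)$ has payoff at most $-y-(6-y)^2/4-1\le-6$. Any other path ending at $6$ has payoff at most $-25/4$.
\end{proof}

\section{Conclusion and perspectives}

For irreducible cooperative systems with a common competition rate, the small mutation limit exists and is reached at an optimal rate set by the regularity of the coefficients. Three questions are not settled here. We do not know whether the $L^2$ bound on $N_\e-N$ in \eqref{rate} is optimal. Our constants depend on $T$, so the results give no information on the long time behaviour at fixed $\e$. Finally, we have used that $b$ is the same for all populations, so that $\bphi$ and $\bpsi$ do not depend on $N_\e$. Without this property, the bound on the variation of $N_\e$ would need a different argument.

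\appendix
\section{Existence, bounds and reduction to uniform data}

\textbf{Existence and comparison.} Banach's fixed point theorem, applied to Duhamel's formula, gives a unique local solution, continuous in time with values in $L^1\cap C_0$; compare Appendix A of \cite{BMP} and of \cite{LR}. After adding a large multiple of the identity to $\bA-b$, all terms in the iterated Duhamel formula preserve positivity. This remains true if some $d_i$ vanish. So the solution is positive, and $\cL$ satisfies the comparison principle for bounded sub- and supersolutions with bounded $\partial_t$, $\nabla$ and $\Delta$. All our barriers are of this kind.

By (H3), the quantity
\[
\e N_\e'=\sum_j\int\Big(\sum_iA_{ij}-b(x,N_\e)\Big)n_j^\e\,dx
\]
is non-positive when $N_\e\ge C_N$ and non-negative when $N_\e\le c_N$. This gives the bounds on $N_\e$, and hence existence on $[0,T]$. For $B$ large, $\exp\big((C_0+a+Bt-a\sqrt{1+|x|^2})/\e\big)\bone$ is a supersolution. This completes the proof of \eqref{apriori}.

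\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Fix $R$, and let $R'>R$ be large. In this proof, $C$ does not depend on $R'$. Let $\Pi:\R^k\to\R^k$ be smooth, compactly supported and equal to the identity on $B_{R'}$. Let $\pi$ be the projection onto $\overline B_{R'}$. Define
\[
\bA^\sharp(x,t)=\bA(\Pi x,t),\qquad b^\sharp(x,N)=b(\Pi x,N),\qquad u^{\e\sharp}_{i,0}(x)=u^\e_{i,0}(\pi x)-a(|x|-R')_+ .
\]
These data satisfy (U) and (H1)--(H4), with $c_N/2$ and $2C_N$ in place of $c_N$ and $C_N$. They satisfy (H5) if the original data do. Moreover $\|u_0^{\e\sharp}-u_0^\sharp\|_\infty=\sup_{B_{R'}}|u_0^\e-u_0|$. The constant in \eqref{apriori} involves only supremum norms of the coefficients, so it does not depend on $R'$.

\textbf{The parabolic problems.} The difference $\mathbf w=\bn^\e-\bn^{\e\sharp}$ satisfies
\[
|\cL\mathbf w|\le C\big(1_{\{|x|>R'\}}+\|\mathbf w(t)\|_{L^1}\big)\,|\bn^{\e\sharp}|,
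\]
and it vanishes on $B_{R'}$ at $t=0$. By \eqref{apriori} and Gronwall's lemma, first in $L^1$ and then in $L^\infty$,
\begin{equation}\label{close}
\sup_{t\le T}\big(\|\mathbf w(t)\|_{L^1}+\|\mathbf w(t)\|_{L^\infty}\big)\le e^{(C-aR'/2)/\e}.
\end{equation}

\textbf{The limit problems.} Let $N$ be measurable with values in $[c_N/2,2C_N]$. For both sets of data, $|L-|w|^2/(4\bar d)|\le C$. Hence a path which leaves $B_{R'}$ has payoff at most $C-aR'$ in both problems. All other paths have the same payoff in both problems. Constant paths in $B_R$ have payoff at least $\inf_{B_R}u_0-C$. So, for $R'$ large, the two value functions agree on $B_R\times[0,T]$ and have the same maxima and maximum points, which lie in $B_{R'}$. The two constraints on $N$ are therefore equivalent.

\textbf{Conclusion.} Suppose the theorem holds for the modified data. By \eqref{close}, $N_\e$ and $N_\e^\sharp$ have the same limit, which thus takes values in $[c_N,C_N]$. Points 1 and 3, and the estimates on $N_\e$ in \eqref{rate}, pass to the original problem. Finally, for small $\e$ we have $u_i^{\e\sharp}\ge\inf_{B_R}u_0-C$ on $B_R\times[\e,T]$. For $R'$ large, \eqref{close} then gives $|u_i^\e-u_i^{\e\sharp}|\le e^{-1/\e}$ on this set, and \eqref{rate} follows.
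\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BES} G. Barles, L. C. Evans and P. E. Souganidis. Wavefront propagation for reaction-diffusion systems of PDE. \emph{Duke Math. J.} 61, 1990.
\bibitem{BMP} G. Barles, S. Mirrahimi and B. Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. \emph{Methods Appl. Anal.} 16, 2009.
\bibitem{CL} V. Calvez and K.-Y. Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. \emph{Calc. Var. Partial Differential Equations} 59, 2020.
\bibitem{CS} P. Cannarsa and C. Sinestrari. \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}. Birkh\"auser, 2004.
\bibitem{CD} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations. arXiv:2506.13255.
\bibitem{CG} M. Cirant and A. Goffi. Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case. arXiv:2502.15495.
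\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \emph{Theor. Popul. Biol.} 67, 2005.
\bibitem{G} A. Goffi. Rate of convergence of the vanishing viscosity method for Hamilton-Jacobi equations with Neumann boundary conditions. arXiv:2509.01973.
\bibitem{GMR} C. Guinet, S. Mirrahimi and J.-M. Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141.
\bibitem{K} J. F. C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math.} 12, 1961.
\bibitem{LLP} K.-Y. Lam, Y. Lou and B. Perthame. A Hamilton-Jacobi approach to evolution of dispersal. arXiv:2205.05534.
\bibitem{LR} A. L\'eculier and P. Roux. Adaptation to DNA damage, an asymptotic approach for a cooperative non-local system. \emph{Acta Appl. Math.} 180, 2022. We refer to the December 2021 preprint, arXiv:2112.01093.
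\bibitem{MR} S. Mirrahimi and J.-M. Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. \emph{J. Differential Equations} 260, 2016.
\bibitem{MT} H. Mitake and H. V. Tran. Homogenization of weakly coupled systems of Hamilton-Jacobi equations with fast switching rates. arXiv:1204.2748.
\bibitem{NP} S. Nordmann and B. Perthame. Dynamics of concentration in a population structured by age and a phenotypic trait with mutations. Convergence of the corrector. arXiv:2001.04323.
\bibitem{PB} B. Perthame and G. Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \emph{Indiana Univ. Math. J.} 57, 2008.
\bibitem{Q} J. Qi. Convergence rates for vanishing viscosity approximations of possibly degenerate viscous Hamilton-Jacobi equations. arXiv:2607.05186.
\end{thebibliography}}

\end{document}
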